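# Even Cuts and Cogirth in Near-Linear Time via Connectivity Boosting

Claude

*Autonomous unpublished manuscript*

## Abstract

A cut of a weighted graph is *even* with respect to $t$ given vertex sets if one of its shores meets each set in an even number of vertices. Minimum even cuts have been studied since the 1980s. They are also the core of the cogirth problem for rank-$t$ perturbations of graphic matroids.

For fixed $t$, Geelen and Kapadia solved both problems in randomized $O(n^5m)$ time. Cong, Xu and Zhao recently gave a deterministic $2^{O(t^2)}m^{O(1)}$-time algorithm. These bounds are far from the near-linear time known for unconstrained minimum cuts.

We solve both problems exactly in randomized $2^{O(t)}\,m\operatorname{polylog}m$ time. More generally, for every fixed finite abelian group of exponent $q\ge2$, we find a minimum *zero-sum* cut in $\tilde O(m^{q/2})$ time. For $q\ge 3$, a smaller exponent would give a polynomial improvement over exhaustive search for maximum-weight $q$-clique.

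Our main tool, *connectivity boosting*, raises the connectivity of the graph by contraction while preserving an unknown optimum, up to a few explicitly listed cuts.

## 1 Introduction

Let $G=(V,E,w)$ be a weighted undirected graph with $n$ vertices and $m$ edges, and let $A_1,\dots,A_t\subseteq V$. The *$t$-set even-cut problem* asks for a minimum-weight cut $\delta(X)$, with $\emptyset\ne X\ne V$, such that every $|X\cap A_i|$ is even. For $t=0$ this is the global minimum cut problem, which Karger [Kar00] solved in near-linear time. For $t=1$ it is the even counterpart of the odd-cut problem of Padberg and Rao [PR82]. Polynomial algorithms for that case were given by Barahona and Conforti [BC87] and by Conforti and Rao [CR87].

**Perturbed graphic matroids and zero-sum cuts.** Let $I_G$ be the incidence matrix of $G$ over $\mathbb F_2$. A *rank-$t$ perturbed graphic matroid* is represented by $I_G+LR$, where $L\in\mathbb F_2^{V\times t}$ and $R\in\mathbb F_2^{t\times E}$. Its *cogirth* is the least weight of a nonzero vector in the row space, that is, the minimum distance of the code generated by the rows.

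By a structure theorem announced by Geelen, Gerards and Whittle [GGW15], these matroids and their duals account for all highly connected members of any proper minor-closed class of binary matroids. The cogirth problem generalizes the even-cut problem. It is NP-hard when $t$ is unbounded, since it then contains the minimum distance problem [Var97].

A second generalization replaces parity by other congruences. Given a finite abelian group $\Gamma$ and labels $\tau:V\to\Gamma$, a *zero-sum cut* is a cut $\delta(X)$ with $\emptyset\ne X\ne V$ and $\sum_{v\in X}\tau(v)=0$. Cuts with a shore of size divisible by $q$ are the basic example.

**Earlier algorithms.** One line of work enumerates unconstrained minimization problems. Goemans and Ramakrishnan [GR95] handle one parity constraint by solving such a problem for every pair of elements. Nägele, Sudakov and Zenklusen [NSZ19] handle $t$ congruences modulo a prime power $q$ in deterministic $n^{O(tq)}$ time.

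A second line uses contraction. Geelen and Kapadia [GK18] solved the even-cut and cogirth problems in randomized $O(n^5m)$ time for fixed $t$, with a doubly exponential dependence on $t$. Nägele and Zenklusen [NZ20] developed contraction methods for arbitrary constant moduli. Most recently, Cong, Xu and Zhao [CXZ26] derandomized the contraction approach by packing bases, and computed the cogirth in $2^{O(t^2)}m^{O(1)}$ time.

This leaves the question of whether even cuts can be found as quickly as ordinary minimum cuts. We know of no earlier near-linear algorithm, even for $t=1$.

### 1.1 Our Results

We answer the question affirmatively. All our algorithms are Monte Carlo and are correct with high probability (w.h.p.). The notation $\tilde O$ hides a power of $\log m$ that does not depend on $t$.

**Theorem 1.1.** *The $t$-set even-cut problem can be solved in $2^{O(t)}\tilde O(m)$ time.*

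**Theorem 1.2.** *Given $G$, $L$, $R$ and positive edge weights, a minimum-weight cocircuit of the matroid represented by $I_G+LR$ can be found in $2^{O(t)}\tilde O(m)$ time.*

For general groups, the running time is governed by the *exponent*, the least $q\geq1$ such that $qg=0$ for all $g\in\Gamma$.

**Theorem 1.3.** *For every fixed finite abelian group of exponent $q\ge2$, a minimum zero-sum cut can be found in $\tilde O(m^{q/2})$ time.*

A simple reduction explains the growth with $q$. We do not claim an unconditional lower bound.

**Proposition 1.4.** *Let $\Gamma$ have exponent $q\ge3$, and let $\beta\ge1$. An $O(m^\beta)$-time algorithm for minimum zero-sum cut over $\Gamma$ yields an $O(N^{2\beta})$-time algorithm for maximum-weight $q$-clique on $N$ vertices.*

Our analysis also extends the classical $O(n^2)$ bound on the number of minimum cuts [DKL76].

**Corollary 1.5.** *Assume that weights are positive. For fixed $\Gamma$ of exponent $q\geq2$, a connected graph has $O(n^q)$ minimum zero-sum cuts, and this is tight. A rank-$t$ perturbed graphic matroid has at most $2^{O(t)}n^2$ minimum-weight cocircuits.*

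### 1.2 Techniques

Consider even cuts, and scale the weights so that the optimum $C$ has weight $1$. Two cuts with the same parities differ by an even cut. Hence at most $2^t$ cuts weigh less than $1/2$. For this overview, suppose that there are none.

**First barrier: random contraction loses too much.** The optimum may weigh twice as much as the minimum cut. The standard analysis therefore guarantees only that it survives contraction with probability $\Omega(n^{-4})$ [GK18].

**Second barrier: trees cross the optimum too often.** Karger's algorithm searches among cuts that contain at most two edges of a spanning tree. Here tree packing guarantees only four. In fact, a suitable tree need not exist. In a $4$-cycle with $A_1$ and $A_2$ the two pairs of opposite vertices, the only even cut contains every edge.

**Our new tool: connectivity boosting.** Tree packing would suffice if every cut weighed at least $0.7$, because $2/0.7<3$. So we try to contract an edge of every near-minimum cut, while avoiding $C$.

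The parity condition makes this possible. We show that each near-minimum cut crosses only $2^{O(t)}$ others. Each such cut can then nominate one of its edges so that few nominations fall in $C$. A random edge sample, taken at a rate independent of $n$, hits those few cuts first, and their nominations are discarded. With probability $2^{-O(t)}$, the connectivity grows by $5\%$ and $C$ survives.

**From boosting to the optimum.** This fails if a near-minimum cut $D$ lies almost entirely inside $C$. In that case the analysis follows the symmetric difference of $C$ and $D$, which is much lighter and so contains fewer tree edges. The number of cuts removed in this way, plus the final number of tree edges, is at most two. For general groups it is at most $q$. We order the listed cuts so that every vertex changes shores only a few times. The final search then becomes a problem on $\tilde O(m)$ boxes in dimension $q$.

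**Related techniques.** Our uncrossing estimates are of the kind behind Benczúr's polygon representation [Ben95]. Gholami and Hajiaghayi [GhH26] represent near-minimum cuts by a constant number of circular orders of the vertices. We instead order the cuts themselves, in the sense of the low-crossing orders of Chazelle and Welzl [CW89]. The scarcity of cheap cuts was exploited for minimum $k$-cut by Gupta, Harris, Lee and Li [GHLL22]. The box search is Chan's algorithm [Cha13], adapted to carry group labels.

## 2 Preliminaries

Weights are nonnegative, and loops and parallel edges are allowed. We assume $m\ge n$; otherwise read $m+n$ for $m$. Arithmetic on weights and biased coin flips take unit time.

Write $d(X)=w(\delta(X))$, and write $w(X,Y)$ for the weight between disjoint sets $X$ and $Y$. The symbol $\oplus$ denotes symmetric difference, so $\delta(X\oplus Y)=\delta(X)\oplus\delta(Y)$. A set $X$ is *proper* if $\emptyset\ne X\ne V$. A graph is *$c$-connected* if $d(X)\ge c$ for every proper $X$.

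Fix a root $r$. A *side* is a vertex set, possibly empty, that does not contain $r$. Two sides *cross* if they intersect and neither contains the other. When forming the contraction $G/F$ we keep all edges, some as loops. We identify the vertex sets of $G/F$ with the sets $X\subseteq V$ satisfying $\delta(X)\cap F=\emptyset$.

**Labels and constants.** Fix $q\ge2$ with $qg=0$ for all $g\in\Gamma$. Put $M=\max(|\Gamma|,2)$ and $\tau(X)=\sum_{v\in X}\tau(v)$. Hidden constants, including exponents, depend only on $q$, and we have not optimized them. Set
$$
\rho=\frac1{q+0.9},\qquad \eta=\frac12\Big(\frac1q-\rho\Big),\qquad \varepsilon=0.05\rho,\qquad \Delta=16M^2 .
$$
Thus $1+\varepsilon=(q+0.95)\rho<1.02$.

**Definition 2.1.** The pair $(G,\tau)$ is *normalized* if $d(X)\ge1$ for every proper $X$ with $\tau(X)=0$.

Contraction preserves this property. Some of our procedures will be run on inputs that violate their hypotheses. A procedure is always stopped, and reports failure, when it exceeds its stated time or output bounds.

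**Smooth sequences.** Let $S_1,\dots,S_p$ be sides, and let $S_0=\emptyset$. A vertex *flips* at $j$ if it lies in $S_{j-1}\oplus S_j$. The sequence is *$a$-smooth* if every vertex flips at most $a$ times. In that case the membership of an edge in $\delta(S_j)$ changes at most $2a$ times. We store a sequence as the flip lists of the vertices. Concatenating an $a$-smooth and a $b$-smooth sequence gives an $(a+b+1)$-smooth sequence.

**Trees.** For an edge $e$ of a spanning tree $T$, let $X_e$ be the component of $T-e$ that avoids $r$. For every $B\subseteq T$ there is exactly one side $X$ with $\delta(X)\cap T=B$, namely $\bigoplus_{e\in B}X_e$. Heavy-path decomposition [ST83] orders the edges of $T$ so that each path to the root consists of $O(\log n)$ intervals. In this order the sides $X_e$ form an $O(\log n)$-smooth sequence.

**Lemma 2.2** ([Kar00]). *A minimum cut can be found w.h.p. in $\tilde O(m)$ time.*

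**Lemma 2.3** ([CQ17]; see [CQX20, Sections 2–3]). *In a $c$-connected graph with $c>0$, one can sample in $\tilde O(m)$ time a spanning tree $T$ with $\Pr[e\in T]\le2.02\,w(e)/c$ for every edge $e$.*

Indeed, the Tutte–Nash-Williams theorem gives a fractional tree packing of value at least $c/2$. The algorithm of [CQ17] finds a packing within a factor $1.01$ of the optimum, and we sample from it.

**Edge samples.** A *sample of rate $x$* contains each edge $e$ independently with probability $1-e^{-xw(e)}$. It avoids a set $C$ with probability $e^{-xw(C)}$. Conditioned on doing so, it is a sample of rate $x$ from $G-C$.

**Lemma 2.4.** *In a $\gamma$-connected graph on $k+1$ vertices, a sample of rate $x$ has at most $1+ke^{-\gamma x/2}$ connected components in expectation.*

*Proof.* Let each edge $e$ arrive at an independent exponential time of rate $w(e)$. When there are $j+1$ components, the edges between them weigh at least $j\gamma/2$. Hence $\frac{d}{dx}\mathbb E[j]\le-\frac\gamma2\mathbb E[j]$. ∎

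## 3 Connectivity Boosting

This section proves the following theorem. The set $C$ is unknown to the algorithm, and it need not be a cut.

**Theorem 3.1.** *Let $(G,\tau)$ be normalized and $(1/q)$-connected. There is an $M^{O(1)}\tilde O(m)$-time algorithm that either fails or outputs a spanning tree $T^*$ and an $M^{O(1)}\log^2m$-smooth sequence $\mathcal S$ of at most $M^{O(1)}n\log m$ sides.*

*For every fixed $C\subseteq E$ with $w(C)\le1+\varepsilon$, the following holds with probability at least $M^{-O(1)}$. The algorithm does not fail, $\mathcal S$ has at most $M^{O(1)}n$ distinct members, and some $S_1,\dots,S_q\in\mathcal S$ satisfy*
$$
\big(C\oplus\delta(S_1)\oplus\dots\oplus\delta(S_q)\big)\cap T^*=\emptyset .
$$

Until the proof of the theorem, assume that $(G,\tau)$ is normalized and $c$-connected, where $1/q\le c\le0.7$. A nonempty side $X$ is *light* if $d(X)\le1.05c$.

**The key lemma.** In a cycle, a minimum cut can cross quadratically many others. Normalization rules this out.

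**Lemma 3.2 (Few Crossings).** *Every light side crosses at most $\Delta$ light sides.*

*Proof.* Fix a light side $X$, and let $U$ be $X$ or $V\setminus X$. For $Z\subseteq U$, put
$$i(Z)=w(Z,U\setminus Z),\qquad o(Z)=w(Z,V\setminus U),$$
so that $d(Z)=i(Z)+o(Z)$. Let $\mathcal Z$ consist of all nonempty $Z\subsetneq U$ with $i(Z)\le0.575c$. This family is closed under complementation in $U$. Each member has $o(Z)\ge0.425c$, since $d(Z)\ge c$.

Suppose that a light side $Y$ crosses $X$. Let $b$ be the weight between $Y\setminus U$ and $V\setminus(U\cup Y)$. Both sets are proper, and their cut weights sum to $d(U)+2b$. Thus $b\ge(2c-1.05c)/2=0.475c$. It follows that $i(Y\cap U)\le d(Y)-b\le0.575c$, so $Y\cap U\in\mathcal Z$.

The family $\mathcal Z$ has three properties.

1. *No three members are pairwise disjoint.* Otherwise $d(U)\ge3\cdot0.425c>1.05c$.

2. *No two members $Z,Z'$ divide $U$ into four nonempty parts.* Otherwise the cut weights of these parts would sum to at most $d(U)+2i(Z)+2i(Z')\le3.35c<4c$.

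3. *Members $Z\subsetneq Z'$ have different labels.* The set $W=Z'\setminus Z$ satisfies $i(W)\le1.15c$ and $o(W)=d(U)-o(Z)-o(U\setminus Z')\le0.2c$. Hence $d(W)\le1.35c<1$, which forces $\tau(W)\ne0$.

Fix $v\in U$. By properties 2 and 3, distinct members that avoid $v$ and have the same label are disjoint. By property 1, at most $2M$ members avoid $v$. Therefore $|\mathcal Z|\le4M$.

Finally, $Y$ is determined by its intersections with $X$ and $V\setminus X$. This leaves at most $(4M)^2$ choices. ∎

**Bounding the number of light sides.** Greedy coloring now partitions the light sides into $\Delta+1$ laminar families.

**Corollary 3.3.** *If $K$ is a set of edges of a spanning tree $T$, then at most $2(\Delta+1)|K|$ light sides $X$ satisfy $\delta(X)\cap T\subseteq K$.*

*Proof.* Such sides are unions of the $|K|$ components of $T-K$ that avoid $r$. A laminar family of nonempty sets on $|K|$ elements has at most $2|K|$ members. ∎

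**Listing and ordering.** Let $\mathcal L_T$ be the family of light sides $X$ with $|\delta(X)\cap T|\le2$. We represent each by its one or two tree edges.

**Lemma 3.4.** *In $M^{O(1)}\tilde O(m)$ time we can list $\mathcal L_T$ and assign to each $X\in\mathcal L_T$ an owner in $\delta(X)\cap T$, so that no edge owns more than $4(\Delta+1)$ sides.*

*Proof.* We use a heavy-path sweep, as in [BLS20]. Index the rows and columns of a table by the sides $X_e$ in heavy-path order, followed by $\emptyset$. The entry at $(X,Y)$ is $d(X\oplus Y)$. Each edge contributes its weight on $O(\log^2n)$ disjoint rectangles.

Sweep over the rows, keeping the current row in a segment tree that supports range addition and minimum queries. Report the off-diagonal entries of value at most $1.05c$, in $O(\log n)$ time each. Corollary 3.3 bounds their number by $O(\Delta n)$.

To assign owners, start with $K=T$. We maintain that every unowned side has all its tree edges in $K$. There are at most $2(\Delta+1)|K|$ unowned sides, each with at most two tree edges. So some $e\in K$ occurs in at most $4(\Delta+1)$ of them. Let $e$ own these sides, remove it from $K$, and repeat. ∎

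**Lemma 3.5.** *W.h.p., in $M^{O(1)}\tilde O(m)$ time we can arrange $\mathcal L_T$ into an $O(\Delta^2\log m)$-smooth sequence.*

*Proof.* Order the vertices uniformly at random. The *leader* of a side is its first vertex in this order. Group the sides into blocks with a common leader, and sort each block by increasing cardinality.

Fix a vertex $v$. The sides containing $v$ form at most $\Delta+1$ chains. For one chain, list the vertices so that its members are prefixes. The number of different leaders in the chain is then at most the number of left-to-right minima of a random permutation. This is a sum of independent indicators with mean at most $1+\ln n$, so it is $O(\log m)$ w.h.p. Since $|\mathcal L_T|\le n^2$, a union bound covers all vertices and all nonempty chains. Thus $v$ occurs in $O(\Delta\log m)$ blocks.

In such a block, let $X$ be the first side containing $v$. Every later side $Y$ of the block that omits $v$ crosses $X$. Indeed, they share their leader, $v\in X\setminus Y$, and $|Y|\ge|X|$. By Lemma 3.2 there are at most $\Delta$ such sides $Y$. So the block accounts for $O(\Delta)$ flips of $v$.

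Each side in $\mathcal L_T$ is a union of at most two intervals in a preorder of $T$. Leaders can therefore be found by range-minimum queries. The symmetric difference of consecutive sides consists of $O(1)$ intervals, so the flip lists can be written in time proportional to their size. ∎

**The boosting algorithm.** One round works as follows.

> **Algorithm 1: Boost$(G,c)$**
>
> 1. Sample $\ell=\Theta(\log m)$ independent trees $T_1,\dots,T_\ell$ by Lemma 2.3. Apply Lemmas 3.4 and 3.5 to each tree separately.
> 2. Independently, take a sample $F_0$ of rate $x=\eta^{-1}\ln\big(120q(\Delta+1)\big)$.
> 3. For each listed side $X$, its *nominee* is its owner in the first tree $T_i$ with $X\in\mathcal L_{T_i}$.
> 4. Let $F$ consist of $F_0$ and the nominees of all listed $X$ with $\delta(X)\cap F_0=\emptyset$.
> 5. Return $F$ and the concatenation of the $\ell$ sequences.

Steps 3 and 4 use XOR fingerprints, as in [KKM13]. Give every edge a random string of $\Theta(\log m)$ bits. For all tree edges $e$, subtree sums give the XOR of the strings in $\delta(X_e)$ and the XOR of those in $\delta(X_e)\cap F_0$. W.h.p., these values identify repeated sides and decide whether $\delta(X)\cap F_0$ is empty. The running time is $M^{O(1)}\tilde O(m)$.

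**Analysis.** A round preserves $C$ as long as no light cut is almost contained in $C$.

**Lemma 3.6.** *Let $w(C)\le1+\varepsilon$, and suppose that $w(\delta(X)\setminus C)>\eta$ for every light side $X$. With probability at least $M^{-O(1)}$, Boost does not fail, its sequence contains every light side, $G/F$ is $1.05c$-connected, and $F\cap C=\emptyset$.*

*Proof.* For a light side $X$ we have $\mathbb E|T_i\cap\delta(X)|\le2.02\cdot1.05$. By Markov's inequality, $\Pr[X\notin\mathcal L_{T_i}]\le0.71$. As $|\mathcal L_{T_i}|\le n^2$, there are $O(n^2)$ light sides, and w.h.p. all of them are listed. In that case $F$ meets the cut of every light side, so $G/F$ is $1.05c$-connected.

Call a side *dangerous* if its nominee lies in $C$. The trees are independent, and ownership in $T_i$ depends only on $T_i$. Hence the expected number of dangerous sides is at most
$$
\begin{aligned}
&\sum_{i=1}^{\ell}0.71^{\,i-1}\sum_X\Pr\big[X\in\mathcal L_{T_i}\text{ and its owner in }T_i\text{ lies in }C\big]\\
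&\qquad\le\sum_{i=1}^{\ell}0.71^{\,i-1}\cdot4(\Delta+1)\,\mathbb E|T_i\cap C|\;\le\;30q(\Delta+1).
\end{aligned}
$$
The last step uses $\mathbb E|T_i\cap C|\le2.02\cdot1.02/c\le2.07q$.

Condition on $F_0\cap C=\emptyset$. This event has probability at least $e^{-1.02x}=M^{-O(1)}$, and it is independent of the trees. Under this conditioning, $F_0$ misses the cut of a given light side with probability at most $e^{-\eta x}$. So the probability that it misses the cut of some dangerous side is at most
$$30q(\Delta+1)\,e^{-\eta x}=1/4.$$
If it misses none, then $F\cap C=\emptyset$.

The remaining errors are an incomplete list, a failure of Lemma 3.5, and a fingerprint collision. For every fixed $F_0$, suitable constants make their total probability at most $1/4$. ∎

*Proof of Theorem 3.1.* Start with $H=G$, $c=1/q$ and $\mathcal S=(\emptyset)$. While $c<0.7$, run Boost$(H,c)$, append its sequence to $\mathcal S$, replace $H$ by $H/F$, and multiply $c$ by $1.05$. There are $O(\log q)$ rounds.

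At the end, sample a spanning tree $T'$ of $H$ by Lemma 2.3. Append its sides $X_e$ to $\mathcal S$ in heavy-path order. Let $T^*$ consist of $T'$ and a spanning forest of the contracted edges. The bounds on time, length, smoothness and distinct members follow from Corollary 3.3 and Lemmas 3.4 and 3.5.

For the analysis, we maintain a residual set $C'=C\oplus\delta(S_1)\oplus\dots\oplus\delta(S_j)$ that contains no contracted edge and satisfies
$$
w(C')\le(q+0.95-j)\rho. \tag{1}
$$
This holds initially with $j=0$. Since weights are nonnegative, (1) implies $j\le q$.

Before each round, repeat the following as long as possible. Choose a light side $X$ of $H$ with $w(\delta(X)\setminus C')\le\eta$, set $S_{j+1}=X$, and increase $j$ by one. The weight of $C'$ changes by
$$
-d(X)+2w(\delta(X)\setminus C')\le-1/q+2\eta=-\rho .
$$
Thus (1) is preserved. Also, $\delta(X)$ contains no contracted edge.

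When no such side remains, Lemma 3.6 applies to $C'$, which is independent of the random choices in the coming round. With probability $M^{-O(1)}$, the round raises the connectivity, avoids $C'$, and puts all the sides just chosen into $\mathcal S$. The number of rounds is constant, so all of them succeed with probability $M^{-O(1)}$.

The final graph $H$ is then $0.7$-connected. Since $2.02/0.7<2.9\le1/\rho$, inequality (1) gives $\mathbb E|T'\cap C'|\le q-j+0.95$. By Markov's inequality, $|T'\cap C'|\le q-j$ with probability at least $0.05/(q+1)$.

In that case, add the side $X_e$ for each $e\in T'\cap C'$, and pad with empty sides to a total of $q$. Each $\delta(X_e)$ meets $T^*$ only in $e$. The resulting residual set therefore avoids $T^*$. ∎

## 4 Minimum Zero-Sum Cuts

We solve a slightly more general problem, which will also cover matroids. The input consists of a connected graph, possibly with zero-weight edges, labels $\tau$, an *offset* $\Sigma\subseteq E$, and a set $\Lambda\subseteq\Gamma$. The *cost* of a side $X$ is $w(\Sigma\oplus\delta(X))$. A *solution* is a side of positive cost with $\tau(X)\in\Lambda$.

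Below, $h$ denotes a quantity of the form $M^{O(1)}$ if $q=2$, and $2^{O(M)}$ otherwise.

**Theorem 4.1.** *There is an $h\cdot\tilde O(m^{q/2})$-time algorithm that returns a solution or reports failure. If $(G,\tau)$ is normalized and some solution costs at most $1+\varepsilon$, then w.h.p. it returns a solution of minimum cost.*

### 4.1 Removing Tiny Cuts

A nonempty side $X$ is *tiny* if $d(X)<1/q$. Before applying Theorem 3.1, we must eliminate these sides. We do so by contracting a forest and guessing its intersection with $C$.

When $q=2$, write $\Gamma=\mathbb F_2^t$ and $s=t+1$.

> **Algorithm 2: Pin$(G)$**
>
> 1. If $q=2$, let $F$ be a sample of rate $240s$. Otherwise let $F=\emptyset$.
> 2. Let $P$ be a spanning forest of $F$, and let $B=\emptyset$.
> 3. While $G/P$ has a cut of weight below $1/q$, find one by Lemma 2.2 and add one of its edges to $P$. With probability $1/2$, also add this edge to $B$.
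> 4. Return $(P,B)$.

**Lemma 4.2.** *Let $(G,\tau)$ be connected and normalized, and let $w(C)\le1+\varepsilon$. Pin runs in $M^{O(1)}\tilde O(m)$ time. With probability at least $1/h$, the graph $G/P$ is $(1/q)$-connected and $C\cap P=B$.*

*Proof.* For every fixed $F$, all the minimum cut computations are correct w.h.p., and we assume that they are. Let $k$ be the dimension over $\mathbb F_2$ of the span of the tiny sides whose cuts avoid $F$.

The edge chosen in an iteration lies in that iteration's cut and in no later one. So these cuts are linearly independent, and there are at most $k$ iterations. If $F\cap C=\emptyset$, all guesses are right with probability at least $2^{-k}$.

We claim that $k\le(q-1)M$. Take a Gomory–Hu tree [GH61] of $G$, and suppose that $k'$ of its edges weigh less than $1/q$. Deleting them leaves $k'$ components that avoid the root. Every tiny side is a union of such components, so $k\le k'$.

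The sides of these $k'$ tree edges form a laminar family of tiny sides. Two members with the same label cannot be nested, since their difference would have label zero and cut weight below $2/q\le1$. Nor can $q$ disjoint members share a label, since their union would have label zero and cut weight below $1$. Thus each label occurs at most $q-1$ times, proving the claim.

This gives the running time, and it gives the probability bound for $q>2$. For $q=2$, the sample avoids $C$ with probability $2^{-O(s)}$, and the next lemma completes the proof. ∎

**Lemma 4.3.** *Let $q=2$. Conditioned on $F\cap C=\emptyset$, we have $k\le24s$ with probability at least $1/2$.*

*Proof.* Let $G'=G-C$, with cut function $d'$. Call a side $X$ *fragile* if $d'(X)\le0.1$.

*There are at most $2^s$ fragile sides.* Suppose that three fragile sides share a label. Their pairwise symmetric differences are proper and have label zero, so the three corresponding cuts have total weight at least $3$. Each edge lies in zero or two of these cuts. An edge that lies in two also lies in the cut of one of the fragile sides. So the total weight is at most $2(1.02+0.3)<3$, a contradiction.

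*A hierarchy of partitions.* We use the strong-component decomposition of [BK96]. Let $\gamma_j=2^{-j}/40$, and let $J\ge0$ be least with $2^J\ge s$. Start from the partition $\{V\}$. For $j=J,J-1,\dots,0$ in turn, keep splitting parts $U$ along cuts of $G'[U]$ of weight below $\gamma_j$. Let $\mathcal P_j$ be the partition when no such cut remains, and put $k_j=|\mathcal P_j|-1$.

The edges of $G'$ between parts of $\mathcal P_j$ weigh at most $\gamma_jk_j$. Hence at least $k_j/2$ of the parts avoiding $r$ have $d'$-value at most $4\gamma_j$. A union of at most $2^j$ such parts is fragile. Form $2^j$ disjoint groups of $\lfloor k_j/2^{j+1}\rfloor$ such parts, and choose at most one part from each group. Counting these choices gives
$$
\big(1+\lfloor k_j/2^{j+1}\rfloor\big)^{2^j}\le2^s,
\qquad\text{so}\qquad
k_j\le2^{j+1}\,2^{s/2^j}. \tag{2}
$$
In particular, $k_J\le8s$.

*Sampling at all levels.* For $1\le j\le J$, form $H_j$ from $G'$ by shrinking the parts of $\mathcal P_{j-1}$ and deleting the edges between parts of $\mathcal P_j$. Each component of $H_j$ is $\gamma_j$-connected. Define $D_j$ so that a spanning forest of the sampled edges of $H_j$ has $k_{j-1}-k_j-D_j$ edges. Lemma 2.4 and (2) give
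$$
\mathbb E D_j\le k_{j-1}e^{-120s\gamma_j}\le2^j\,(4e^{-3})^{s/2^j}\le2^j .
$$
Thus $\mathbb E\sum_jD_j\le4s$, and $\sum_jD_j\le16s$ with probability at least $3/4$.

Together these forests form a forest in the graph obtained by shrinking the parts of $\mathcal P_0$. Indeed, the edges of a cycle that come from the largest index $j$ would contain a cycle of $H_j$. So in this shrunken graph, $F$ has at most $k_J+\sum_jD_j\le24s$ components avoiding $r$.

Finally, distinct tiny sides have distinct labels, because their symmetric difference has cut weight below $1$. So there are at most $2^t$ tiny sides. One that splits a part of $\mathcal P_0$ has $d'$-value at least $1/40$, and its cut avoids $F$ with probability at most $e^{-6s}$. The probability that this happens for any of them is at most $2^te^{-6s}<1/4$.

Hence, with probability at least $1/2$, all tiny sides whose cuts avoid $F$ are unions of the same at most $24s$ components. ∎

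### 4.2 Searching the Candidates

A *box* in $[p]^q$ is a product of $q$ integer intervals. The following variant of Chan's algorithm [Cha13] is proved in Appendix A.

**Lemma 4.4.** *Suppose that $N$ boxes in $[p]^q$ each carry a value in $\mathbb R\times\Gamma$. The value of a point is the sum of the values of the boxes containing it. Assume that every point has a nonnegative real part. In $M^{O(1)}\tilde O(p+N^{q/2})$ time, we can find a point with the least positive real part among those whose group part lies in $\Lambda$, or report that none exists.*

*Proof of Theorem 4.1.* One trial proceeds as follows. Run Pin, and then apply Theorem 3.1 to $G/P$, obtaining $T^*$ and $\mathcal S=(S_1,\dots,S_p)$. The set $T=P\cup T^*$ is a spanning tree of $G$. Let $X_0$ be the side with
$$\delta(X_0)\cap T=(\Sigma\cap T)\oplus B.$$
The *candidates* are the sides
$$
X(z)=X_0\oplus S_{z_1}\oplus\dots\oplus S_{z_q},\qquad z\in[p]^q .
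$$
The trial returns a cheapest solution among the candidates.

**Correctness.** Fix a solution $X^*$ of cost at most $1+\varepsilon$, and put $C=\Sigma\oplus\delta(X^*)$. Apply Lemma 4.2 and Theorem 3.1 to $C$. The cuts of members of $\mathcal S$ avoid $P$. So with probability at least $1/h$, some $z$ satisfies
$$
\big(C\oplus\delta(S_{z_1})\oplus\dots\oplus\delta(S_{z_q})\big)\cap T=B .
$$
The cuts of the sides $X^*\oplus S_{z_1}\oplus\dots\oplus S_{z_q}$ and $X_0$ then agree on $T$. These sides are therefore equal, which means that $X^*=X(z)$. Keeping the best result of $O(h\log m)$ independent trials gives an optimum w.h.p.

**Runtime.** The sequence $\mathcal S$ is $a$-smooth with $a=M^{O(1)}\log^2m$. For an edge $e$, the flip lists of its endpoints divide $[p]^q$ into at most $(2a+1)^q$ boxes. On each box, the membership of $e$ in $\Sigma\oplus\delta(X(z))$ is constant. Give the value $(w(e),0)$ to each box on which $e$ is present.

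Similarly, each vertex $v$ divides the grid into at most $(a+1)^q$ boxes. Give the value $(0,\tau(v))$ to those on which $v\in X(z)$.

The value of a point $z$ is now the pair consisting of the cost and the label of $X(z)$. There are $M^{O(1)}\tilde O(m)$ boxes, so Lemma 4.4 completes the trial in $M^{O(1)}\tilde O(m^{q/2})$ time. ∎

### 4.3 Guessing the Scale

*Proof of Theorems 1.1 and 1.3.* For a threshold $\omega$, consider the components formed by the edges heavier than $\omega$. Some zero-sum cut avoids these edges exactly when a nonempty proper subfamily of the components has label sum zero. Dynamic programming over $\Gamma$ finds such a subfamily, if there is one, in $M^{O(1)}m$ time.

This test settles infeasible instances and instances with optimum zero. Otherwise, binary search finds the least edge weight $\omega$ that passes the test, and then $\omega\le\mathrm{OPT}\le m\omega$.

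Make $G$ connected by adding zero-weight edges. Put $\Sigma=\emptyset$ and $\Lambda=\{0,\tau(V)\}$. The solutions are exactly the sides of the zero-sum cuts.

For each of the $O(\log m)$ values $\lambda=\omega(1+\varepsilon)^i\le m\omega$ with $i\ge0$, apply Theorem 4.1 with weights $w/\lambda$. Return the best solution found. One of these values satisfies $\lambda\le\mathrm{OPT}<(1+\varepsilon)\lambda$, and for it both hypotheses of Theorem 4.1 hold. This proves Theorem 1.3.

For Theorem 1.1, take $\Gamma=\mathbb F_2^t$, and let $\tau(v)$ record which sets $A_i$ contain $v$. Then $q=2$ and $h=2^{O(t)}$. ∎

## 5 Cogirth of Perturbed Graphic Matroids

The cocycles of a perturbed graphic matroid are cuts shifted by one of $2^t$ offsets. The reduction to connected labeled graphs below follows Geelen and Kapadia [GK18].

*Proof of Theorem 1.2.* For $X\subseteq V$, let $\sigma(X)\in\mathbb F_2^t$ be the sum of the rows of $L$ indexed by $X$. For $y\in\mathbb F_2^t$, let $\Sigma_y$ be the support of $yR$. The *cocycles*, meaning the supports of vectors in the row space, are the sets $\delta(X)\oplus\Sigma_{\sigma(X)}$. Since weights are positive, a lightest nonempty cocycle is a minimum-weight cocircuit. Let $\mathrm{OPT}$ be its weight.

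**Reduction to a connected graph.** Let $K$ be the span of the vectors $\sigma(U)$, where $U$ ranges over the components of $G$. Put $\Gamma=\mathbb F_2^t/K$ and $q=2$. Choose one vertex in each component, and identify the chosen vertices into a root $r$. Call the resulting connected graph $G^\circ$. Set $\tau(v)=\sigma(\{v\})+K$ for $v\ne r$, and choose $\tau(r)$ so that all labels sum to zero.

Every subset of $V$ is uniquely the symmetric difference of a side of $G^\circ$ and a union of components of $G$. The union of components does not affect the cut, and it can change $\sigma$ by any element of $K$. Hence the cocycles are exactly the sets
$$
\Sigma_y\oplus\delta(X),\qquad y\in\mathbb F_2^t,\quad X\text{ a side of }G^\circ,\quad\tau(X)=y+K. \tag{3}
$$

A zero-sum cut of $G^\circ$ is nonempty, and its side has label zero. By (3) with $y=0$, it is a cocycle. So $(G^\circ,\tau)$ is normalized under the weights $w/\lambda$ whenever $\lambda\le\mathrm{OPT}$.

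Given $\lambda$ with $\lambda\le\mathrm{OPT}<(1+\varepsilon)\lambda$, it therefore suffices to apply Theorem 4.1 once for each $y$, with $\Sigma=\Sigma_y$ and $\Lambda=\{y+K\}$. This takes $2^{O(t)}\tilde O(m)$ time.

**Finding the scale.** As in Section 4.3, we obtain $O(\log m)$ guesses for $\lambda$ once we can test whether a nonempty cocycle avoids a given edge set $H$. Let $\mathcal N_H$ be the vector space of sets $X\subseteq V$ whose cocycle avoids $H$. The answer is yes exactly when $\dim\mathcal N_H>\dim\mathcal N_E$.

For fixed $y$, the condition $\delta(X)\cap H=\Sigma_y\cap H$ is either inconsistent or leaves one free bit for each component of $(V,H)$. The condition $\sigma(X)=y$ imposes $t$ linear equations on these bits. Graph search and Gaussian elimination solve this system in $O((t+1)^2m)$ time.

Now $\dim\mathcal N_H$ is the dimension of the solution space for $y=0$, plus the binary logarithm of the number of $y$ whose system is solvable. So the test takes $2^{O(t)}m$ time. With $H=\emptyset$, it also detects the case in which the matroid has no cocircuit. ∎

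## 6 Conclusion and Open Problems

Any fixed number of evenness constraints can be imposed on the minimum cut problem at a polylogarithmic cost in running time. The same holds for any perturbation of fixed rank.

Our algorithms use randomness in several places, and the deterministic bound of [CXZ26] remains a large polynomial. Is there a deterministic $2^{O(t)}m^{1+o(1)}$-time algorithm? For fixed exponent $q\ge3$, our dependence on $|\Gamma|$ is exponential, and this loss comes entirely from Lemma 4.2. It would be interesting to make it polynomial.

## References

- [BC87] F. Barahona and M. Conforti. A construction for binary matroids. *Discrete Math.*, 1987.
- [Ben95] A. Benczúr. A representation of cuts within 6/5 times the edge connectivity with applications. *FOCS*, 1995.
- [BK96] A. Benczúr and D. Karger. Approximating $s$–$t$ minimum cuts in $\tilde O(n^2)$ time. *STOC*, 1996.
- [BLS20] N. Bhardwaj, A. Molina Lovett and B. Sandlund. A simple algorithm for minimum cuts in near-linear time. *SWAT*, 2020.
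- [Cha13] T. Chan. Klee's measure problem made easy. *FOCS*, 2013.
- [CQ17] C. Chekuri and K. Quanrud. Near-linear time approximation schemes for some implicit fractional packing problems. *SODA*, 2017.
- [CQX20] C. Chekuri, K. Quanrud and C. Xu. LP relaxation and tree packing for minimum $k$-cut. *SIAM J. Discrete Math.*, 2020. arXiv:1808.05765.
- [CR87] M. Conforti and M. R. Rao. Some new matroids on graphs: cut sets and the max cut problem. *Math. Oper. Res.*, 1987.
- [CW89] B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete Comput. Geom.*, 1989.
- [CXZ26] Y. Cong, C. Xu and Y. Zhao. Derandomizing Karger's contraction algorithm for matroids. arXiv:2608.16298, 2026.
- [DKL76] E. Dinitz, A. Karzanov and M. Lomonosov. On the structure of a family of minimal weighted cuts in a graph. *Studies in Discrete Optimization*, 1976.
- [GGW15] J. Geelen, B. Gerards and G. Whittle. The highly connected matroids in minor-closed classes. *Ann. Comb.*, 2015.
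- [GH61] R. Gomory and T. C. Hu. Multi-terminal network flows. *J. SIAM*, 1961.
- [GhH26] I. Gholami and M. Hajiaghayi. Linear minimum cut and near-linear single-source shortest paths. arXiv:2611.34911, 2026.
- [GHLL22] A. Gupta, D. Harris, E. Lee and J. Li. Optimal bounds for the $k$-cut problem. *J. ACM*, 2022.
- [GK18] J. Geelen and R. Kapadia. Computing girth and cogirth in perturbed graphic matroids. *Combinatorica*, 2018. arXiv:1504.07647.
- [GR95] M. Goemans and V. S. Ramakrishnan. Minimizing submodular functions over families of sets. *Combinatorica*, 1995.
- [Kar00] D. Karger. Minimum cuts in near-linear time. *J. ACM*, 2000.
- [KKM13] B. Kapron, V. King and B. Mountjoy. Dynamic graph connectivity in polylogarithmic worst case time. *SODA*, 2013.
- [NSZ19] M. Nägele, B. Sudakov and R. Zenklusen. Submodular minimization under congruency constraints. *Combinatorica*, 2019. arXiv:1707.06212.
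- [NZ20] M. Nägele and R. Zenklusen. A new contraction technique with applications to congruency-constrained cuts. *Math. Program.*, 2020.
- [PR82] M. Padberg and M. R. Rao. Odd minimum cut-sets and $b$-matchings. *Math. Oper. Res.*, 1982.
- [ST83] D. Sleator and R. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.
- [Var97] A. Vardy. The intractability of computing the minimum distance of a code. *IEEE Trans. Inf. Theory*, 1997.

## A Omitted Proof from Section 4

*Proof of Lemma 4.4.* We follow the simplify-and-cut recursion of [Cha13], with tables in place of volumes.

A *table* is a finite subset of $\mathbb R\times\Gamma$. For each group element, we keep only the two smallest distinct real parts, together with coordinates that attain them. This pruning is compatible with unions and Minkowski sums: a discarded entry can never contribute one of the two smallest distinct values of the result. Both operations take $M^{O(1)}$ time. Since point values have nonnegative real parts, the pruned table of all point values contains the answer.

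A subproblem consists of a cell $I_1\times\dots\times I_q$, a list of boxes, and a table $Q_i(z)$ for each axis $i$ and each $z\in I_i$. Its answer is the union, over all points $z$ of the cell, of
$$
Q_1(z_1)+\dots+Q_q(z_q)+\{\text{total value of the listed boxes containing }z\}.
$$
Initially every table is $\{(0,0)\}$.

**Simplify.** Clip the boxes to the cell, and discard the empty ones. If a box restricts at most one coordinate, remove it and add its value to the appropriate tables on one axis. Prefix sums perform all these additions together.

Next, on each axis, merge every maximal run of coordinates that no remaining box distinguishes, taking the union of their tables. The size of the subproblem is now linear in one plus the number of remaining boxes. If no box remains, the answer is a sum of $q$ tables.

**Cut.** Regard the facets of boxes as lying at half-integer coordinates. A *ridge* is a pair of facets of one box that are orthogonal to different axes $i<j$ and whose coordinates lie strictly inside the cell. Give this ridge weight $2^{(i+j)/q}$. Every remaining box has a ridge, and the initial total weight is $O(N)$.

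Consider the ridges involving axis $1$. If there are any, cut the cell at the weighted median of their coordinates on that axis. Each of the two cells retains at most half of their weight. In either case, rename the axes $1,2,\dots,q$ as $q,1,\dots,q-1$, recurse, and take the union of the answers.

Renaming multiplies the weight of a ridge by $2^{1-2/q}$ if it involved axis $1$, and by $2^{-2/q}$ otherwise. So the total weight in each child is at most $2^{-2/q}$ times that in its parent.

The depth is therefore at most $\frac q2\log_2N+O(1)$. At depth $k\ge1$ there are at most $2^k$ subproblems, each of size $O(1+N2^{-2k/q})$. Summing over $k$ gives the stated bound. ∎

## B Consequences

### B.1 Proof of Proposition 1.4

Let $a$ be nonnegative weights on the complete graph with $N\ge q$ vertices. An arbitrary instance of maximum-weight clique takes this form after we give weight zero to non-edges and add a large constant to each edge. For a vertex set $X$, let $a(X)$ be the total weight inside $X$.

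Choose $D$ larger than twice the total weight. Add a root $r$, and join it to each original vertex $v$ by an edge that brings the weighted degree of $v$ to exactly $D$. Choose $g\in\Gamma$ of order $q$. Label each original vertex by $g$, and label $r$ by $-Ng$.

The labels sum to zero. So the zero-sum cuts are the cuts $\delta(X)$ in which $X$ is a nonempty side of size divisible by $q$. Such a cut weighs $D|X|-2a(X)$. By the choice of $D$, a minimum one has $|X|=q$ and maximizes $a(X)$. The graph has $O(N^2)$ edges. ∎

### B.2 Proof of Corollary 1.5

Scale the weights so that the optimum is $1$. In one trial of Section 4.2, each fixed optimal side is a candidate with probability at least $1/h$. This remains true if we discard the trials that exceed the bound of Theorem 3.1 on the number of distinct members of $\mathcal S$. Every other trial has at most $M^{O(1)}n^q$ distinct candidates.

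By linearity of expectation, there are at most $h\,M^{O(1)}n^q$ optimal sides. This proves the bound for zero-sum cuts. For matroids, take $q=2$ and sum over the $2^t$ offsets in (3).

For tightness, take a star with unit weights. Label its leaves by an element of order $q$, and label its center so that the total is zero. Each of the $\binom{n-1}{q}$ sets of $q$ leaves defines a minimum zero-sum cut. ∎
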